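\documentclass[11pt]{amsart}
\usepackage{a4,amsmath,amssymb}

\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\MU}{\mathit{MU}}
\newcommand{\Pc}{\bP(\chi)}
\newcommand{\Pp}{\bP(\pi)}
\newcommand{\Ga}{\varGamma}
\newcommand{\La}{\varLambda}
\newcommand{\lra}{\longrightarrow}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Tor}{\operatorname{Tor}}

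\begin{document}

\title{Equivariant reassembly of weighted projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Equivariant $K$-theory, equivariant cobordism, iterated Thom space,
piecewise algebra, weighted projective space}
\subjclass[2020]{Primary 55N91; secondary 14M25, 19L47, 55N22, 57R18}

\begin{abstract}
Bahri, Franz and Ray describe the complex oriented cohomology of a weighted
projective space $\Pc$ as an intersection of $p$-primary subalgebras. We lift
this description to torus equivariant $K$-theory and complex cobordism,
integrally and for every weight vector $\chi$. The intersection is the piecewise
algebra of the fan, and is always the quotient of the equivariant cohomology by
its torsion submodule. The torsion vanishes if and only if, given any two
disjoint pairs of weights, the greatest common divisor of one of the pairs
divides the least common multiple of the other. This is the exact range of a
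theorem that Harada, Holm, Ray and Williams proved for divisive weights; it
fails for $\bP(2,2,3,3)$. We compute the torsion away from the primes dividing
the weights, and show that it may contain the reduced $K$-theory of any
connected finite complex.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A weighted projective space $\Pc$ is a toric variety, so its cohomology algebras
have equivariant refinements with respect to a compact torus $T(\chi)$. Our aim
is to decide how far these refinements may be computed one prime at a time. In
the absence of a group action, the question is answered by the reassembly
theorem of Bahri, Franz and Ray \cite[Theorem 6.10 and (6.14)]{bfr}. For a
complex oriented theory with even, torsion free coefficients, it gives
\begin{equation}\label{old}
E^*(\Pc)\;\cong\;\bigcap_pE^*(\bP({}_p\chi))\;\subseteq\;E^*(\bC P^n)\,,
\end{equation}
where ${}_p\chi$ is the $p$-content of $\chi$. Each $\bP({}_p\chi)$ is an
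iterated Thom space, and \eqref{old} includes the calculations of Kawasaki
\cite{kaw} and Al Amrani \cite{ala}.

Borel equivariant cohomology, $K$-theory and cobordism are also known for every
$\Pc$ \cite{ecr}, \cite{hhrw}. Much less has been proved for Atiyah--Segal
$K$-theory and tom Dieck's cobordism, which detect the fixed sets of all
subgroups. Harada, Holm, Ray and Williams \cite[Theorems 1.1 and 1.2]{hhrw}
identify both with piecewise algebras on the fan when $\chi$ is \emph{divisive},
meaning that each weight divides the next. They use an invariant cell
decomposition, as do the extensions to other toric spaces by Sarkar--Uma
\cite{su} and Uma \cite{uma}. Every $\Pc$ is homotopy equivalent to a divisive
example \cite{bfnr}, but not equivariantly so. Holm and Williams \cite[\S1]{hw}
ask for which fans equivariant $K$-theory is piecewise, and prove, amongst other
cases, that it is so for all weighted projective planes. We answer their
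question for weighted projective spaces of every dimension, together with its
analogue in cobordism.

The article is arranged as follows, with $E$ denoting $K$ or $\MU$ from now on.

Section \ref{euler} collects the properties of the coefficient rings and their
Euler classes that we need. Section \ref{local} introduces the piecewise algebra
$P_E(\chi)$. It shows that, at any prime ideal of the coefficient ring, $\Pc$
may be replaced by a union of coordinate subspaces in a single $p$-primary part.
Section \ref{spheres} computes the equivariant cohomology of the corresponding
unions of spheres.

Section \ref{reass} establishes the equivariant form of \eqref{old}. Let
$\cT_E(\chi)$ be the torsion submodule of $E^*_{T(\chi)}(\Pc)$ over the
coefficient ring $E^*_{T(\chi)}$. Theorem \ref{main1} states that
\[
E^*_{T(\chi)}(\Pc)\big/\cT_E(\chi)\;\cong\;P_E(\chi)\;\cong\;
\bigcap_pE^*_{T({}_p\chi)}(\bP({}_p\chi))\;\subseteq\;E^*_{T(1)}(\bC P^n)
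\]
for \emph{every} $\chi$. The algebra $P_{\MU}(\chi)$ also determines each
non-equivariant complex oriented cohomology algebra of $\Pc$ by change of
coefficients, with no assumption of evenness or freedom from torsion.

Section \ref{near} decides when the torsion vanishes. We call $\chi$
\emph{nearly divisive} if
\begin{equation}\label{nd}
\gcd(\chi_i,\chi_j)\mid\lcm(\chi_k,\chi_m)\qquad\text{or}\qquad
\gcd(\chi_k,\chi_m)\mid\lcm(\chi_i,\chi_j)
\end{equation}
for all distinct indices $i$, $j$, $k$, $m$. By Theorem \ref{main2}, this
condition is necessary and sufficient for $E^*_{T(\chi)}(\Pc)$ to be the
piecewise algebra, to be even dimensional, or to be projective. In particular,
$\bP(2,2,3,3)$ has non-zero odd equivariant $K$-theory, even rationally.

Section \ref{tors} examines the torsion that remains for other weights. Theorem
\ref{main3} gives a formula for it away from the primes dividing the weights,
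and Theorem \ref{main4} shows that it is at least as complicated as the
$K$-theory of an arbitrary finite complex.

All our cohomology groups are \emph{unreduced}, unlike those of \cite{bfr}. We
write $T$ for the unit circle in $\bC$, and $C_d$ for its subgroup of order $d$.
Characters are written additively, and identified with one-dimensional
representations. The unit sphere and one-point compactification of a
representation $V$ are $S(V)$ and $S^V$. The simplex $\varDelta^n$ has vertex
set $[n]=\{0,\dots,n\}$, and simplicial complexes are identified with their
realisations. The full subcomplexes of $\Ga$ on a set $J$ and on its complement
are $\Ga|J$ and $\Ga\setminus J$. A complex is \emph{flag} if every set of
pairwise adjacent vertices is a face.

\section{Euler classes}\label{euler}

This section records what is needed about the coefficient rings of equivariant
$K$-theory \cite{seg} and homotopical cobordism \cite{td}.

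For each compact abelian Lie group $B$, the functor $E^*_B(-)$ is a
multiplicative cohomology theory on finite $B$-CW pairs. It has natural
multiplicative Thom classes for complex $B$-bundles, is contravariant in $B$,
and satisfies $E_B^*(B/H)\cong E^*_H$. Pulling back along an epimorphism is
called \emph{inflation}. If a closed subgroup $N$ acts freely on
$Y\setminus Y'$, then induction over the cells shows that inflation gives an
isomorphism
\begin{equation}\label{free}
E^*_{B/N}(Y/N,Y'/N)\;\cong\;E^*_B(Y,Y')\,.
\end{equation}
The Euler class of a character $\beta$ is written $c(\beta)\in E^2_B$, so
$c(0)=0$. The ring $K_B^*$ is $R(B)[z^{\pm1}]$, where $z$ is the Bott element,
and $c(\beta)$ is a unit multiple of $1-[\beta]$. There is a multiplicative
transformation $\MU_B^*(-)\to K^*_B(-)$ that preserves Thom classes.

Two published calculations are used for cobordism. The first is due to
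L\"offler and Comeza\~na \cite{com}, and states that $\MU_B^*$ is a free
$\MU^*$-module on even dimensional generators. The second goes back to tom
Dieck; see Sinha \cite[\S4]{sin}. It states that inverting the Euler classes of
all non-zero characters in $\MU^*_B$ produces the ring
\begin{equation}\label{phi}
\varPhi(B)\;=\;\MU^*\big[c(\beta)^{\pm1},\,b_k(\beta)\;:\;
\beta\neq0,\ k\geq2\big]
\end{equation}
on independent variables, where $b_k(\beta)$ is the class of the projective
space of $\bC^k\oplus\beta$. The following consequences are well known; compare
\cite{sin} and \cite[\S1.1]{hau}.

\begin{lem}\label{basic}\hfill
\begin{enumerate}
\item[\bf1.] If $\beta$ has infinite order, then $c(\beta)$ is not a zero
divisor, and restriction identifies $E_B^*/(c(\beta))$ with $E^*_{\ker\beta}$.
\item[\bf2.] If $B$ is a torus, then $E_B^*$ is an integral domain. The Euler
classes of linearly independent characters form a regular sequence, and the
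quotient by them is $E^*_H$, where $H$ is the common kernel.
\item[\bf3.] If $\beta$ is an integral combination of $\beta_1,\dots,\beta_r$,
then $c(\beta)$ lies in the ideal $(c(\beta_1),\dots,c(\beta_r))$. For any closed
$H\leq B$, the ring $E_H^*$ is the quotient of $E_B^*$ by the Euler classes of the
characters that vanish on $H$.
\item[\bf4.] For $d\geq1$, the power map $S^\beta\to S^{d\beta}$ multiplies
Thom classes by an element $\nu_d(\beta)$ of $E^0_B$. It satisfies
$c(d\beta)=\nu_d(\beta)c(\beta)$ and $\nu_d(\beta)\equiv d\bmod c(\beta)$.
\end{enumerate}
\end{lem}
\begin{proof}
The Gysin sequence of $S(\beta)=B/\ker\beta$ is short exact by evenness, which
proves 1. Iteration gives the second sentence of 2. The first is clear for $K$,
and holds for $\MU$ because 1 embeds $\MU_B^*$ in $\varPhi(B)$. The first claim
of 3 follows from 2 for the coordinate characters of $T^r$, and then in general
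by pulling back. The second follows from 2 after embedding $B$ in a torus. For
4, pull back from the identity character of $T$; in that case, reduction modulo
the Euler class forgets the action, and the power map has degree $d$.
\end{proof}

Every prime ideal $\fp$ of the commutative ring $E_B^*$ therefore determines a
subgroup
\[
\La_\fp\;=\;\{\beta:c(\beta)\in\fp\}
\]
of the character group.

Different weight vectors have different tori, so their coefficient rings must be
compared. If $B$ is a torus and $\La$ has finite index in its character lattice,
let $E^*\langle\La\rangle\subseteq E^*_B$ be the image of inflation from the
quotient torus whose character lattice is $\La$.

\begin{lem}\label{infl}\hfill
\begin{enumerate}
\item[\bf1.] For any epimorphism $h\colon B'\to B$, the inflation
$h^*\colon E_B^*\to E^*_{B'}$ is monic.
\item[\bf2.] Suppose that $h$ maps $\ker\beta'$ onto $\ker\beta$, where $\beta'$
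and $\beta$ have infinite order. Then $c(\beta)$ divides $y\in E_B^*$ if and only
if $c(\beta')$ divides $h^*y$.
\item[\bf3.] For a torus,
$E^*\langle\La\rangle\cap E^*\langle\La'\rangle=E^*\langle\La\cap\La'\rangle$.
\end{enumerate}
\end{lem}
\begin{proof}
Statement 2 follows from Lemma \ref{basic}.1, by applying 1 to
$\ker\beta'\to\ker\beta$. The others are clear for representation rings, so let
$E=\MU$.

A non-zero $y\in\MU_B^*$ has infinite additive order, so its annihilator lies in
a prime $\fp$ with $\fp\cap\bZ=0$. Let $\varTheta$ be the torsion subgroup of
$\La_\fp$, and $H$ the common kernel of its elements. If $\beta\in\varTheta$ has
order $d$, then $\nu_d(\beta)c(\beta)=0$ and $\nu_d(\beta)\notin\fp$. So Lemma
\ref{basic}.3 gives $(\MU_B^*)_\fp\cong(\MU^*_H)_\fp$, and $y$ is non-zero in
this ring. A non-zero character of $H$ of finite order lifts to a character of
finite order outside $\varTheta$, so its Euler class is a unit at $\fp$. The
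Euler classes of characters of infinite order are not zero divisors. Hence $y$
has non-zero image in $\varPhi(H)$. By \eqref{phi}, the inflation
$\varPhi(H)\to\varPhi(h^{-1}(H))$ is monic; so $h^*y\neq0$, proving 1.

Now let $y$ lie in both $E^*\langle\La\rangle$ and $E^*\langle\La'\rangle$. Its
image in $\varPhi(B)$ involves only variables indexed by $\La\cap\La'$. Thus
$c(\beta_1)\cdots c(\beta_r)y$ lies in $E^*\langle\La\cap\La'\rangle$ for some
non-zero $\beta_k\in\La\cap\La'$. Since $E_B^*$ is a domain, 2 allows these
factors to be removed one at a time. The reverse inclusion in 3 is immediate.
\end{proof}

\section{Torus actions and $p$-primary parts}\label{local}

The purpose of this section is to find a simple model for $\Pc$ at each prime
ideal of the coefficient ring.

Let $\chi=(\chi_0,\dots,\chi_n)$ be a vector of positive integers, with least
common multiple $l(\chi)$, and write $l_{ij}=\lcm(\chi_i,\chi_j)$. The circle
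$T\langle\chi\rangle\leq T^{n+1}$ consists of the points
$(t^{\chi_0},\dots,t^{\chi_n})$. The torus $T(\chi)=T^{n+1}/T\langle\chi\rangle$
acts on $\Pc=S^{2n+1}/T\langle\chi\rangle$, and has character lattice
\[
M(\chi)\;=\;\big\{m\in\bZ^{n+1}:{\textstyle\sum_i}m_i\chi_i=0\big\}\,.
\]
For $I\subseteq[n]$, let $M_I(\chi)$ be the sublattice of vectors supported on
$I$. If $I=\{i,j\}$, it is generated by the primitive vector
\begin{equation}\label{alpha}
\alpha_{ij}\;=\;\alpha_{ij}(\chi)\;=\;l_{ij}\,(e_i/\chi_i-e_j/\chi_j)\,,
\end{equation}
where the $e_i$ are the standard basis vectors. Given $w\in T^{n+1}$, let
$t(w)\in T(\chi)$ be the class of $(w_0^{\chi_0},\dots,w_n^{\chi_n})$. Then
\begin{equation}\label{value}
\alpha_{ij}(t(w))\;=\;(w_i/w_j)^{l_{ij}}\,.
\end{equation}

\begin{lem}\label{gen}
The lattice $M_I(\chi)$ is generated by the $\alpha_{ij}$ with $i,j\in I$.
\end{lem}
\begin{proof}
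Localise at a prime $p$, and choose $i\in I$ for which $\chi_i$ has least
$p$-adic valuation. Forgetting the $i$th coordinate is injective on $M_I(\chi)$.
It maps the $\alpha_{ij}$ with $j\in I\setminus\{i\}$ to a basis for
$\bZ_{(p)}^{I\setminus\{i\}}$, because each $l_{ij}/\chi_j$ is prime to $p$.
\end{proof}

Let a torus $G$ act on $\Pc$ through an epimorphism $G\to T(\chi)$, so that
$M(\chi)$ consists of characters of $G$, and write $R=E_G^*$. The orbit map
$\Pc\to\varDelta^n$ has a section, given by the points with non-negative real
coordinates. It displays $\Pc$ as a $G$-CW complex with one cell
$G/G_I\times\varDelta_I$ for each non-empty face $I$, where $G_I$ is the common
kernel of $M_I(\chi)$. The inverse image of a subcomplex
$\Ga\subseteq\varDelta^n$ is denoted by $\Pc_\Ga$, and that of the closed face
$I$ by $\Pc_I$. The fixed points correspond to the vertices.

\begin{defn}
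The \emph{piecewise algebra} $P_E(\chi;\Ga)$ consists of those families $(f_i)$
in $R$, indexed by the vertices of $\Ga$, for which $c(\alpha_{ij})$ divides
$f_i-f_j$ whenever $\{i,j\}$ is an edge. It is written $P_E(\chi)$ when
$\Ga=\varDelta^n$ and $G=T(\chi)$.
\end{defn}

By Lemma \ref{basic}.1, $P_E(\chi)$ is the limit of the rings $E^*_G(G/G_I)$, and
so agrees with the piecewise algebra of the fan in \cite[\S4]{hhrw}. For the same
reason, restriction to the fixed points defines a homomorphism of $R$-algebras
\[
\rho\colon E^*_G(\Pc_\Ga)\lra P_E(\chi;\Ga)\,.
\]

Other theories may be treated at the same time. A multiplicative theory
$D^*_G(-)$ on finite $G$-CW pairs is \emph{$E$-oriented} if it receives a
multiplicative transformation from $E^*_G(-)$, and the images of the Thom
classes induce Thom isomorphisms. For $E=\MU$, the examples include the complex
oriented $G$-equivariant theories \cite{cgk}. By forgetting the action, they
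also include all non-equivariant complex oriented theories. Call $Y$
\emph{good} if $E_G^*(Y)$ is a finitely generated projective $R$-module, and the
product map
\[
\kappa\colon D^*_G\otimes_RE^*_G(Y)\lra D_G^*(Y)
\]
is an isomorphism for every $E$-oriented $D$. In the rest of this section, $D$
is any $E$-oriented theory.

The next lemma is a version of Segal's localisation theorem \cite{seg}.

\begin{lem}\label{flag}
Let $\Ga$ be a flag complex with vertex set $[n]$, and let $s_\Ga$ be the product
of the $c(\alpha_{ij})$ over the pairs $i<j$ that are not edges. Then
$D_G^*(\Pc)\to D^*_G(\Pc_\Ga)$ becomes an isomorphism on inverting $s_\Ga$.
\end{lem}
\begin{proof}
Any $I\notin\Ga$ contains such a pair. The line bundle $\alpha_{ij}$ is
equivariantly trivial over $G/G_I$, so $s_\Ga$ annihilates $D_G^*(G/G_I)$.
\end{proof}

When $\Ga$ has no edges, the lemma shows that the kernel of $\rho$ on
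$E^*_G(\Pc)$ is a torsion module. Since $R$ is a domain, this kernel is the whole
of the $R$-torsion submodule. For $G=T(\chi)$ it is therefore $\cT_E(\chi)$.

A weight vector is \emph{$p$-primary} if its entries are powers of the prime $p$.
The following lemma rests on the Thom space structure of
\cite[Theorem 3.7 and Corollary 3.8]{bfr}.

\begin{lem}\label{thom}
Let $\pi$ be $p$-primary, and let $\varnothing\neq I\subseteq J\subseteq[n]$.
\begin{enumerate}
\item[\bf1.] The space $\Pp_I$ is good.
\item[\bf2.] Suppose that, for each $j\in J\setminus I$, at most one $i\in I$
satisfies $\pi_i<\pi_j$. Then $D^*_G(\Pp_J)\to D^*_G(\Pp_I)$ is epic.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $k\notin I$, and that $\pi_i$ divides $\pi_k$ for every $i\in I$.
The isotropy groups of $T\langle\pi\rangle$ on $S(\bC^I)$ then act trivially on
the $k$th coordinate line $\bC_k$. So
$S(\bC^I)\times_{T\langle\pi\rangle}\bC_k$ is a $G$-line bundle over $\Pp_I$. Its
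Thom space is $\Pp_{I\cup\{k\}}$, based at the $k$th fixed point. Hence
\[
D^*_G(\Pp_{I\cup\{k\}})\;\cong\;D^*_G\oplus D_G^{*-2}(\Pp_I)\,,
\]
compatibly with $\kappa$ and with restriction to non-empty subsets of $I$.

List the elements $i_0,i_1,\dots$ of $I$ in order of non-decreasing weight.
Adjoining $i_1,i_2,\dots$ in turn to $\{i_0\}$ proves 1. For 2, begin with the
restriction from $\Pp_{(J\setminus I)\cup\{i_0\}}$ to the fixed point $i_0$,
which is epic. By hypothesis, $i_1,i_2,\dots$ may be adjoined in turn to both
index sets, and each step preserves surjectivity.
\end{proof}

For arbitrary $\chi$, write $\chi_i=\pi_ia_i$, where $\pi_i$ is a power of $p$ and
$a_i$ is prime to $p$. Then $\pi={}_p\chi$ is the \emph{$p$-content} of $\chi$.
With $a=\lcm(a_0,\dots,a_n)$, the \emph{extraction map} of \cite[\S3]{bfr} is
\[
\varepsilon\colon\Pc\lra\Pp\,,\qquad
\varepsilon[z_0,\dots,z_n]=[z_0^{a/a_0},\dots,z_n^{a/a_n}]\,,
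\]
where the coordinates are rescaled by the weighted action of the positive reals.
It is equivariant for the isogeny $T(\chi)\to T(\pi)$ that is dual to
$m\mapsto(am_i/a_i)$, and $G$ acts on $\Pp$ by way of this isogeny. The
multipliers $a/a_i$ are prime to $p$, so each $M_I(\pi)$ becomes a sublattice of
$M_I(\chi)$ whose index is finite and prime to $p$.

\begin{defn}
For any prime ideal $\fp$ of $R$, the flag complex $\Ga_\fp$ has vertex set
$[n]$, and an edge $\{i,j\}$ whenever $\alpha_{ij}(\chi)\in\La_\fp$.
\end{defn}

\begin{prop}\label{model}
Suppose that $\fp\cap\bZ\subseteq p\bZ$, and write $\pi={}_p\chi$ and
$\Ga=\Ga_\fp$. There is a homogeneous $s\in R\setminus\fp$ such that the maps
\[
\Pc\longleftarrow\Pc_\Ga\stackrel{\varepsilon}{\lra}\Pp_\Ga
\]
induce isomorphisms in $D^*_G(-)[s^{-1}]$ for every $D$. Moreover,
$P_E(\chi;\varDelta^n)[s^{-1}]$ and $P_E(\pi;\Ga)[s^{-1}]$ coincide in
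$R[s^{-1}]^{n+1}$.
\end{prop}
\begin{proof}
For each face $I$ of $\Ga$, choose a basis $\beta_1,\dots,\beta_r$ for
$M_I(\chi)$ and positive integers $d_k$ such that the $d_k\beta_k$ form a basis
for $M_I(\pi)$. The $d_k$ are prime to $p$, and the $\beta_k$ lie in $\La_\fp$ by
Lemma \ref{gen}. So $\nu_{d_k}(\beta_k)\notin\fp$, by Lemma \ref{basic}.4. Let $s$
be the product of $s_\Ga$ and all these elements. Lemma \ref{flag} deals with the
first map.

On the cell indexed by $I$, the map $\varepsilon$ is the product of a
homeomorphism of $\varDelta_I$ with the power map
\[
S(\beta_1)\times\dots\times S(\beta_r)\lra
S(d_1\beta_1)\times\dots\times S(d_r\beta_r)\,.
\]
For any $Y$, comparison of Gysin sequences shows that
$Y\times S(\beta)\to Y\times S(d\beta)$ induces an isomorphism once
$\nu_d(\beta)$ is inverted. Apply this to one factor at a time, and use induction
over the cells.

In $R[s^{-1}]$, the class $c(\alpha_{ij}(\chi))$ is a unit multiple of
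$c(\alpha_{ij}(\pi))$ if $\{i,j\}$ is an edge of $\Ga$, and is a unit otherwise.
This proves the final claim.
\end{proof}

\section{Unions of coordinate spheres}\label{spheres}

The space $\Pp_\Ga$ is the quotient of a union of spheres by a circle, and the
cohomology of that union is computed next. The answer is modelled on Hochster's
formulae for face rings and the splittings of polyhedral products in
\cite{bbcg}. The algebra is organised by Yanagawa's squarefree modules
\cite{yan}.

Let $A$ be a torus with linearly independent characters $\lambda_j$, indexed by a
finite set $U$, and write $c_j=c(\lambda_j)$. For $J\subseteq U$, let
$V_J=\bigoplus_{j\in J}\lambda_j$, with Thom class $u_J$. Given a simplicial
complex $\Ga$ whose vertices lie in $U$, define
\[
S_\Ga\;=\;\bigcup_{I\in\Ga}S(V_I)\;\subseteq\;S(V_U)\,.
\]
Regard $E^*_A$ as an algebra over $E^*[x]=E^*[x_j:j\in U]$ by $x_j\mapsto c_j$.
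Define an $E^*[x]$-module by
\[
\cH(\Ga)\;=\;\bigoplus_{a\in\bN^U}E^*(\Ga\setminus\supp a)\,x^a\,,
\]
where $\bN$ includes $0$. Here $x_j$ acts by multiplying the monomial and
restricting its coefficient.

For $z\in S_\Ga$ and $J\subseteq U$, write $z=(z_J,z')$ in
$V_J\oplus V_{U\setminus J}$. If $z'\neq0$, let $r(z')\in\Ga\setminus J$ have
barycentric coordinates $|z'_i|^2/\|z'\|^2$. There is an $A$-map
\[
\gamma_J\colon S_\Ga\lra(\Ga\setminus J)_+\wedge S^{V_J}\,,\qquad
\gamma_J(z)=r(z')\wedge\big(z_J/\|z'\|\big)\,,
\]
which takes $z$ to the basepoint when $z'=0$. Define
$\theta\colon\cH(\Ga)\to E_A^*(S_\Ga)$ by
\[
\theta(yx^a)\;=\;\gamma_J^*(y\times u_J)\prod_{j\in J}c_j^{a_j-1}\,,
\qquad\text{where $J=\supp a$}\,.
\]

\begin{prop}\label{hoch}
The map $\theta$ is $E^*[x]$-linear, and induces an isomorphism
\[
E^*_A\otimes_{E^*[x]}\cH(\Ga)\;\cong\;E^*_A(S_\Ga)
\]
that commutes with restriction to subcomplexes.
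\end{prop}
\begin{proof}
Compatibility with $x_j$ is clear if $j\in J$. If $j\notin J$ and
$0\leq\tau\leq1$, let $z'_\tau$ be obtained from $z'$ by multiplying $z_j$ by
$1-\tau$. The formula
\[
z\;\longmapsto\;r(z'_\tau)\wedge\big((z_J,\tau z_j)/\|z'_\tau\|\big)
\]
defines an equivariant homotopy into $(\Ga\setminus J)_+\wedge S^{V_{J\cup\{j\}}}$,
because the numerator and denominator never vanish together. It pulls
$y\times u_{J\cup\{j\}}$ back to $c_j\gamma_J^*(y\times u_J)$ at $\tau=0$. At
$\tau=1$ the result is $\gamma_{J\cup\{j\}}^*(y'\times u_{J\cup\{j\}})$, where $y'$
is the restriction of $y$. So $\theta$ is linear.

An $\bN^U$-graded $E^*[x]$-module $W$ is \emph{squarefree} if
$x_j\colon W_a\to W_{a+e_j}$ is bijective whenever $a_j>0$. Such modules include
$\cH(\Ga)$, and are closed under kernels and cokernels of maps that preserve the
$\bN^U$-grading. Filtering $W$ by the cardinality of $\supp a$ gives a finite
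filtration whose quotients are sums of modules
\[
W'\otimes_{E^*}E^*[x]/(x_j:j\notin J)\,,
\]
for certain $E^*$-modules $W'$. The $c_j$ with $j\notin J$ form a regular sequence
in $E^*_A$, and the quotient is free over $E^*$, by Lemma \ref{basic}.2 and
\cite{com}. Therefore $\Tor^{E^*[x]}_k(E^*_A,W)=0$ for $k>0$, and
$E_A^*\otimes_{E^*[x]}-$ preserves exact sequences of squarefree modules.

Both sides of the proposed isomorphism now have Mayer--Vietoris sequences for
unions of subcomplexes. They are compatible, because the $\gamma_J$ are natural
in $\Ga$. By induction on the number of faces, it suffices to consider a simplex
$I$. In that case $\cH(\Ga)=E^*[x]/(\prod_{i\in I}x_i)$, and the Gysin sequence
gives $E^*_A(S(V_I))=E^*_A/(\prod_{i\in I}c_i)$. Since $\theta(1)=1$, the proof is
complete.
\end{proof}

For any finite complex $L$, the module $E^*(L)$ splits naturally as the sum of
$H^0(L;E^*)$ and the submodule of classes that vanish at every vertex. There is
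a corresponding decomposition
\begin{equation}\label{split}
\cH(\Ga)\;=\;\cH_0(\Ga)\oplus\cH_+(\Ga)\,.
\end{equation}
A class in $E^*_A(S_\Ga)$ is \emph{elementary} if it lies in the summand
$E^*_A\otimes_{E^*[x]}\cH_0(\Ga)$. In other words, it is an $E^*_A$-linear
combination of classes $\gamma_J^*(y\times u_J)$ with $y$ locally constant. This
description shows that elementary classes remain elementary under restriction to
subcomplexes, under inflation, and when $U$ is enlarged.

\begin{cor}\label{elem}
Suppose that $f_i\in E_A^*/(c_i)=E^*_A(S(\lambda_i))$ is given for each vertex of
$\Ga$, and that $f_i\equiv f_j\bmod(c_i,c_j)$ for each edge. Then there is a
unique elementary class in $E^*_A(S_\Ga)$ that restricts to every $f_i$.
\end{cor}
\begin{proof}
Consider the sequence of squarefree modules
\[
0\lra\cH_0(\Ga)\lra\bigoplus_{\{i\}\in\Ga}E^*[x]/(x_i)\lra
\bigoplus_{\{i,j\}\in\Ga}E^*[x]/(x_i,x_j)\,,
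\]
whose maps restrict to the vertices and take differences along the edges. In
degree $a$, the last map is the first simplicial coboundary of
$\Ga\setminus\supp a$. So the sequence is exact, and remains so after tensoring
with $E^*_A$.
\end{proof}

\section{Equivariant reassembly}\label{reass}

The uniqueness in Corollary \ref{elem} allows elementary classes to be pushed
down to $\Pp_\Ga$, one isotropy group at a time. This is possible because the
isotropy groups of a $p$-primary circle action form a chain.

\begin{prop}\label{descent}
Let $\pi$ be $p$-primary, and let a torus $G$ act through an epimorphism
$G\to T(\pi)$. Then $\rho\colon E^*_G(\Pp_\Ga)\to P_E(\pi;\Ga)$ is epic for every
$\Ga\subseteq\varDelta^n$.
\end{prop}
\begin{proof}
Dividing $\pi$ by its least entry changes neither $\Pp$ nor $T(\pi)$. So assume
that this entry is $1$, and identify $T\langle\pi\rangle$ with $T$. The fibre
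product
\begin{equation}\label{bigtorus}
A\;=\;G\times_{T(\pi)}T^{n+1}
\end{equation}
is a torus with $A/T=G$. It maps onto $T^{n+1}$, so the coordinate characters
$\lambda_0,\dots,\lambda_n$ are linearly independent on $A$.

For each weight $d$ occurring in $\pi$, set
\[
U_d=\{i:d\mid\pi_i\}\,,\qquad A_d=A/C_d\,,\qquad S_d=S_{\Ga|U_d}\,,\qquad
X_d=\Pp_{\Ga|U_d}\,.
\]
The $\lambda_i$ with $i\in U_d$ are linearly independent characters of $A_d$, and
$X_d$ is the quotient of $S_d$ by $T/C_d$. Let $d'$ be the next larger weight; if
there is none, let $S_{d'}$ and $X_{d'}$ be empty. Every point of
$S_d\setminus S_{d'}$ has a non-zero coordinate of weight $d$, so $T/C_d$ acts
freely there. By \eqref{free}, inflation identifies $E_G^*(X_d,X_{d'})$ with
$E^*_{A_d}(S_d,S_{d'})$. The exact sequences of these two pairs therefore combine
to give an exact sequence
\begin{equation}\label{mv}
\cdots\to E^*_G(X_d)\to E^*_G(X_{d'})\oplus E^*_{A_d}(S_d)\to
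E^*_{A_d}(S_{d'})\to\cdots\,.
\end{equation}

Fix $f\in P_E(\pi;\Ga)$. The character $\alpha_{ij}$ is an integral combination of
$\lambda_i$ and $\lambda_j$, so its Euler class lies in $(c_i,c_j)$. Corollary
\ref{elem} provides a unique elementary class $y_d\in E^*_{A_d}(S_d)$ whose
restriction to each circle $S(\lambda_i)$ is the inflation of $f_i$. The
restriction of $y_d$ and the inflation of $y_{d'}$ are elementary classes in
$E^*_{A_d}(S_{d'})$, and agree on these circles. Hence they are equal.

By downward induction on $d$, there is a class $\xi_d\in E^*_G(X_d)$ that inflates
to $y_d$ and has value $f_i$ at each fixed point of $X_d$. Indeed, the pair
$(\xi_{d'},y_d)$ maps to zero in \eqref{mv}, and so lifts to some $\xi_d$. Its value
at $i$ is $f_i$ by induction if $\pi_i>d$. If $\pi_i=d$, the same holds because
inflation $E^*_G\to E^*_{A_d}(S(\lambda_i))$ is an isomorphism. Finally,
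$\rho(\xi_1)=f$.
\end{proof}

From now on $G=T(\chi)$. The map $\phi\colon\bC P^n\to\Pc$ raises the $i$th
coordinate to the power $\chi_i$. It is equivariant for the isogeny
$T(1)\to T(\chi)$ given by the same formula, where $1=(1,\dots,1)$. It therefore
induces
\[
\phi^*\colon E^*_{T(\chi)}(\Pc)\lra E^*_{T(1)}(\bC P^n)\,.
\]

\begin{thm}\label{main1}
Let $\chi$ be any weight vector, and let $E$ be $K$ or $\MU$.
\begin{enumerate}
\item[\bf1.] Restriction to the fixed points gives an exact sequence
\[
0\lra\cT_E(\chi)\lra E^*_{T(\chi)}(\Pc)\stackrel{\rho}{\lra}P_E(\chi)\lra0\,.
\]
\item[\bf2.] The kernel of $\phi^*$ is $\cT_E(\chi)$, which is zero if $\chi$ is
$p$-primary. When the algebras of the $p$-primary parts are identified with their
images, the image of $\phi^*$ is
\[
\bigcap_pE^*_{T({}_p\chi)}(\bP({}_p\chi))\;\subseteq\;E^*_{T(1)}(\bC P^n)\,.
\]
\end{enumerate}
\end{thm}
\begin{proof}
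The kernel of $\rho$ was identified after Lemma \ref{flag}. Its cokernel vanishes
at every prime ideal of $R$, by Propositions \ref{model} and \ref{descent}. This
proves 1.

If $\chi$ is $p$-primary, then $\cT_E(\chi)=0$ by Lemma \ref{thom}.1. In
particular, $\rho$ identifies $E^*_{T(1)}(\bC P^n)$ with $P_E(1)$. Under this
identification, $\phi^*$ is the composition of $\rho$ with inflation in each
component. So its kernel is $\cT_E(\chi)$, by Lemma \ref{infl}.1.

The isogeny identifies $M(\chi)$ with the sublattice
\[
\La(\chi)\;=\;\{m\in M(1):\chi_i\text{ divides $m_i$ for every $i$}\}\,,
\]
and $\alpha_{ij}(\chi)$ with $l_{ij}\alpha_{ij}(1)$. Thus it maps
$\ker\alpha_{ij}(1)$ into $\ker\alpha_{ij}(\chi)$. These are tori of the same
dimension, because the characters are primitive, so the map is onto. Statement 1
and Lemma \ref{infl}.2 now show that the image of $\phi^*$ is
\[
P_E(1)\,\cap\,E^*\langle\La(\chi)\rangle^{n+1}\,.
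\]
The same formula applies to every ${}_p\chi$. Since
$\La(\chi)=\bigcap_p\La({}_p\chi)$, and all but finitely many terms equal $M(1)$,
Lemma \ref{infl}.3 completes the proof.
\end{proof}

Anderson and Payne \cite{ap} identify piecewise Laurent polynomials with
equivariant operational $K$-theory. For every $\Pc$, their ring is therefore the
torsion free quotient of $K^0_{T(\chi)}(\Pc)$.

The torsion makes no contribution once the action is forgotten.

\begin{cor}\label{noneq}
For every $\chi$, and every non-equivariant complex oriented theory $D^*(-)$,
there is an isomorphism of $D^*$-algebras
\[
D^*(\Pc)\;\cong\;D^*\otimes_{\MU^*_{T(\chi)}}P_{\MU}(\chi)\,.
\]
\end{cor}
\begin{proof}
Let $E=\MU$. The two sides receive maps $\kappa$ and $1\otimes\rho$ from
$D^*\otimes_RE^*_G(\Pc)$, and it suffices to check that these are isomorphisms at
every prime $\fp$ of $R$. The Euler classes of characters map to zero in $D^*$, so
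all three modules vanish at $\fp$ unless $\Ga_\fp=\varDelta^n$. In that case,
Proposition \ref{model} replaces $\Pc$ by $\Pp$, which is good. So $\kappa$ is an
isomorphism at $\fp$, and $\cT_E(\chi)_\fp=0$. Now apply Theorem \ref{main1}.1.
\end{proof}

No restriction is placed on $D^*$ here. Another description of $D^*(\Pc)$ in this
generality follows from the homotopy equivalences of \cite{bfnr}.

In \cite[Theorem 6.10]{bfr}, the algebra \eqref{old} is also expressed as a tensor
product of its $p$-primary parts, by means of the extraction maps. That form of
reassembly fails equivariantly, even modulo torsion.

\begin{exa}
Let $\chi=(1,2,3)$ and $t=t(\zeta,1,1)$, where $\zeta$ is a primitive sixth root
of unity. Evaluation at $t$ defines a homomorphism $R\to K_G^*\to\bC[z^{\pm1}]$.
The characters $\alpha_{01}({}_2\chi)$, $\alpha_{12}({}_2\chi)$,
$\alpha_{02}({}_3\chi)$ and $\alpha_{12}({}_3\chi)$ pull back under extraction to
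characters that are trivial on $t$. So every class in the $R$-algebra generated
by the images of the two extraction maps has the same evaluation at all three
fixed points. By \eqref{value}, the element
$(c(\alpha_{01})c(\alpha_{02}),0,0)$ of $P_E(\chi)$ does not.
\end{exa}

\section{Nearly divisive weights}\label{near}

It remains to decide when $\cT_E(\chi)$ vanishes. For any prime power $q$, write
\[
Z_q\;=\;\{i\in[n]:q\text{ divides }\chi_i\}\,.
\]
Then $\gcd(\chi_i,\chi_j)$ fails to divide $\lcm(\chi_k,\chi_m)$ precisely when some
$Z_q$ contains $i$ and $j$, but neither $k$ nor $m$. So $\chi$ is nearly divisive,
in the sense of \eqref{nd}, if and only if
\begin{equation}\label{nest}
|Z_q\setminus Z_{q'}|\leq1\qquad\text{or}\qquad|Z_{q'}\setminus Z_q|\leq1
\end{equation}
for all prime powers $q$ and $q'$. By comparison, $\chi$ is divisive up to order
if and only if the $Z_q$ are nested.

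\begin{exa}
Every weight vector with $n\leq2$ is nearly divisive. So is every vector of
pairwise coprime weights, and every vector obtained by adjoining one arbitrary
weight to a divisive vector. If $n=3$ and no three weights have a common factor,
then $\chi$ is nearly divisive precisely when each partition of the weights into
two pairs includes a coprime pair.
\end{exa}

\begin{thm}\label{main2}
For $E=K$ or $\MU$, the following are equivalent:
\begin{enumerate}
\item[\bf1.] $\chi$ is nearly divisive;
\item[\bf2.] $E^*_{T(\chi)}(\Pc)$ is a finitely generated projective
$E^*_{T(\chi)}$-module;
\item[\bf3.] $\cT_E(\chi)=0$, so that $\rho$ and $\phi^*$ give isomorphisms
\[
P_E(\chi)\;\cong\;E^*_{T(\chi)}(\Pc)\;\cong\;
\bigcap_pE^*_{T({}_p\chi)}(\bP({}_p\chi))\,;
\]
\item[\bf4.] $E^*_{T(\chi)}(\Pc)$ vanishes in odd dimensions.
\end{enumerate}
When they hold, $K^0_{T(\chi)}(\Pc)$ is free of rank $n+1$ over the representation
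ring, and $D^*_G(\Pc)\cong D^*_G\otimes_RP_E(\chi)$ for every $E$-oriented theory
$D$.
\end{thm}

The proof requires three preliminary results. The first holds for any $\chi$, and
links the complexes $\Ga_\fp$ to the sets $Z_q$.

\begin{lem}\label{sep}
If $i$ and $j$ are distinct and not adjacent in $\Ga_\fp$, then some $Z_q$ contains
neither of them, and meets every edge path from $i$ to $j$.
\end{lem}
\begin{proof}
If there is no such path, choose $q$ with $Z_q$ empty. Otherwise, let
$i=i_0,\dots,i_k=j$ be any path, and let $L$ be the least common multiple of its
weights. By \eqref{alpha},
\[
(L/l_{ij})\,\alpha_{ij}\;=\;\sum_{h=1}^k(L/l_{i_{h-1}i_h})\,\alpha_{i_{h-1}i_h}\,,
\]
which lies in $\La_\fp$. So the order of $\alpha_{ij}$ modulo $\La_\fp$ is finite,
exceeds $1$, and divides $L/l_{ij}$ for every path. Choose a prime factor of this
order, and let $q$ be its least power that does not divide $l_{ij}$. Then
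$i,j\notin Z_q$, whereas $q$ divides $L$ for every path.
\end{proof}

The next argument cuts $\Ga_\fp$ along simplices, in the manner of Dirac's
decomposition of chordal graphs \cite{dir}. Mayer--Vietoris sequences are also the
main tool of \cite{hw}.

\begin{prop}\label{good}
Let $\chi$ be nearly divisive, and write $\pi={}_p\chi$ and $\Ga=\Ga_\fp$. Then
$Y_U=\Pp_{\Ga|U}$ is good for every $U\subseteq[n]$.
\end{prop}
\begin{proof}
Use induction on $|U|$. The empty space is good, and Lemma \ref{thom}.1 applies if
$U$ is a face of $\Ga$. Otherwise $U$ contains two non-adjacent vertices. By Lemma
\ref{sep}, the removal of some $Z_q\cap U$ from $\Ga|U$ leaves at least two
components. Choose such a set $Z=Z_q\cap U$ of least cardinality.

Suppose that two vertices of $Z$ are not adjacent. Lemma \ref{sep} gives a set
$Z'=Z_{q'}\cap U$ that contains neither of them, and separates them in $\Ga|U$.
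Then $|Z\setminus Z'|\geq2$, so $|Z'\setminus Z|\leq1$ by \eqref{nest}. Thus
$|Z'|<|Z|$, which is a contradiction. Since $\Ga$ is flag, $Z$ is a face, possibly
empty.

Partition $U\setminus Z$ into non-empty sets $W_1$ and $W_2$ with no edges between
them, and let $U_k=W_k\cup Z$. Then $Y_U$ is the union of $Y_{U_1}$ and $Y_{U_2}$,
whose intersection is $\Pp_Z$. The claim is that, after renumbering, the
restriction
\begin{equation}\label{onto}
D^*_G(Y_{U_1})\lra D^*_G(\Pp_Z)
\end{equation}
is epic for every $E$-oriented $D$. This is clear if $|Z|\leq1$. Otherwise, list
the weights $\pi_i$ with $i\in Z$ in non-decreasing order, let $d$ be the second,
and put $q'=pd$. Then $|Z_q\setminus Z_{q'}|\geq2$, so \eqref{nest} shows that
$Z_{q'}$ contains at most one element of $W_1\cup W_2$. Renumber so that it misses
$W_1$. Then $\pi_j\leq d$ for every $j\in W_1$, and
$D^*_G(\Pp_{U_1})\to D^*_G(\Pp_Z)$ is epic by Lemma \ref{thom}.2. This map factors
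through \eqref{onto}, which proves the claim.

The Mayer--Vietoris sequence therefore reduces to
\[
0\lra D^*_G(Y_U)\lra D^*_G(Y_{U_1})\oplus D^*_G(Y_{U_2})\lra D^*_G(\Pp_Z)\lra0\,.
\]
The spaces $Y_{U_1}$, $Y_{U_2}$ and $\Pp_Z$ are good by induction. So the sequence
splits for $D=E$, and $E^*_G(Y_U)$ is finitely generated and projective. The split
sequence remains exact after tensoring with any $D^*_G$, so $\kappa$ is an
isomorphism for $Y_U$.
\end{proof}

Torsion is detected by the fixed sets of single elements. For $t\in G$, let
$\Ga(t)$ be the flag complex on $[n]$ whose edges are the pairs with
$\alpha_{ij}(t)=1$. Let $\cO\subseteq\bC$ be any subring that contains the values
of all characters at $t$, and in which every non-zero $1-\alpha_{ij}(t)$ is
invertible.

\begin{lem}\label{detect}
Write $\Ga=\Ga(t)$, and suppose that $y\in E^*(\Ga)$ has non-zero image in
$\cO\otimes K^*(\Ga)$. Then its pullback along the orbit map is non-zero in
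\[
E^*_G(\Pc_\Ga)[s_\Ga^{-1}]\;\cong\;E^*_G(\Pc)[s_\Ga^{-1}]\,.
\]
\end{lem}
\begin{proof}
The isomorphism is that of Lemma \ref{flag}. Let $H$ be the closed subgroup
generated by $t$. It acts trivially on $\Pc_\Ga$, by Lemma \ref{gen}, so the
section $\Ga\to\Pc_\Ga$ is $H$-equivariant. Restriction and evaluation at $t$
define a ring homomorphism
\[
E^*_G(\Pc_\Ga)\lra K^*_H(\Ga)\;\cong\;R(H)\otimes K^*(\Ga)\lra
\cO\otimes K^*(\Ga)\,.
\]
It takes $s_\Ga$ to a unit, and the pullback of $y$ to the image of $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Assume 1. By Propositions \ref{model} and \ref{good}, each prime $\fp$ omits an
element $s$ such that $E^*_G(\Pc)[s^{-1}]$ is finitely generated and projective
over $R[s^{-1}]$, and $\kappa[s^{-1}]$ is an isomorphism for every $D$. These
elements $s$ generate the unit ideal. Hence $\Pc$ is good, and 2 holds.

Projective modules over a domain are torsion free, so 2 implies 3, by Theorem
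\ref{main1}. Since $P_E(\chi)$ is even dimensional, 3 implies 4.

Now suppose that 1 fails. Then there are prime powers $q$, $q'$ and distinct
indices such that $i,j\in Z_q\setminus Z_{q'}$ and $k,m\in Z_{q'}\setminus Z_q$. Let
$w_i=w_k=1$, and let $w_j$ and $w_m$ be roots of unity of orders $q'$ and $q$
respectively. Choose each remaining $w_h$ so that its ratio with every other
coordinate has infinite order. Both $q$ and $q'$ divide each of $l_{ik}$, $l_{kj}$,
$l_{jm}$ and $l_{mi}$, whereas $q'\nmid l_{ij}$ and $q\nmid l_{km}$. By
\eqref{value}, $\Ga(t(w))$ consists of the cycle $i,k,j,m$ and some isolated
vertices. Apply Lemma \ref{detect}, with $\cO=\bC$, to the one-dimensional
generator of this circle. Since $s_\Ga$ is even dimensional, it follows that 4
fails.

If the four conditions hold, then $\Pc$ is good, which gives the formula for
$D^*_G(\Pc)$. Finitely generated projective modules over an integral Laurent
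polynomial ring are free, by Swan \cite{swa}. So $K^0_G(\Pc)$ is free, and Lemma
\ref{flag} for the complex without edges shows that its rank is $n+1$.
\end{proof}

\begin{exa}
The vector $(2,2,3,3)$ is not nearly divisive. If $\omega$ is a primitive cube root
of unity, then the fixed set of $(1,\omega,1,-1)$ in $\bP(2,2,3,3)$ is a ring of
four $2$-spheres, each meeting the next in a point. The resulting class in
$K^1_G(\bP(2,2,3,3))$ is detected over $\bC$, and so has infinite additive order.
Nevertheless, $\bP(2,2,3,3)$ is homotopy equivalent to the iterated Thom space
$\bP(1,1,6,6)$ by \cite{bfnr}, and the latter has no odd equivariant $K$-theory.
\end{exa}

\section{The torsion submodule}\label{tors}

For general $\chi$, the torsion is governed by the non-equivariant cohomology of
the complexes $\Ga_\fp$ and their full subcomplexes. Let $G\to T(1)$ be the
isogeny that raises the $i$th coordinate to the power $l(\chi)/\chi_i$. Form the
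torus $A=G\times_{T(1)}T^{n+1}$, as in \eqref{bigtorus}, and apply Section
\ref{spheres} to its coordinate characters. Inflation makes $E^*_A$ into an
$R$-algebra.

\begin{thm}\label{main3}
For any $\chi$, and any prime ideal $\fp$ of $R$ that does not contain $l(\chi)$,
there is an isomorphism
\[
\cT_E(\chi)_\fp\;\cong\;\big(E^*_A\otimes_{E^*[x]}\cH_+(\Ga_\fp)\big)_\fp
\]
of $R_\fp$-modules, where $\cH_+$ is defined by \eqref{split}.
\end{thm}
\begin{proof}
Write $\Ga=\Ga_\fp$, and choose a prime $p\nmid l(\chi)$ such that
$\fp\cap\bZ\subseteq p\bZ$. Then ${}_p\chi=1$, and $\bP(1)_\Ga$ is the quotient of
$S_\Ga$ by a free circle action. Proposition \ref{model} and \eqref{free} identify
$E^*_G(\Pc)_\fp$ with $E^*_A(S_\Ga)_\fp$, and $\rho$ with restriction to the
coordinate circles. Now apply Proposition \ref{hoch}. This restriction vanishes on
the summand given by $\cH_+(\Ga)$, by naturality. It is monic on the elementary
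classes, by Corollary \ref{elem}.
\end{proof}

Every flag complex occurs as $\Ga(t)$ for suitable weights. As a result, the
torsion need not be confined to odd dimensions, and may include elements of any
finite additive order. In the final theorem, $K$-theory is graded by $\bZ/2$.

\begin{thm}\label{main4}
For every connected finite simplicial complex $Y$, there is a weight vector $\chi$
such that the reduced $K$-theory $\widetilde K^*(Y)$ embeds in $\cT_K(\chi)$ as a
graded abelian group.
\end{thm}
\begin{proof}
The barycentric subdivision $\Ga$ of $Y$ is flag; label its vertices by $[n]$.
Assign distinct primes $q_{ij}$ to the pairs $i<j$ that are not edges, avoiding the
primes that divide the order of the torsion subgroup of $K^*(Y)$. Let $\zeta_{ij}$
be a root of unity of order $q_{ij}$. With the products taken over these pairs
only, define
\[
\chi_h\;=\;\prod_{h\notin\{i,j\}}q_{ij}\qquad\text{and}\qquad
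w_h\;=\;\prod_{j>h}\zeta_{hj}\,.
\]
For $h\neq k$, the prime $q_{ij}$ divides $l_{hk}$ precisely when
$\{i,j\}\neq\{h,k\}$. So \eqref{value} shows that $\alpha_{hk}(t(w))$ is $1$ if
$\{h,k\}$ is an edge, and has order $q_{hk}$ otherwise. Thus $\Ga(t(w))=\Ga$.

Let $d$ be the product of the $q_{ij}$, and let $\cO$ be generated by $1/d$ and the
$d$th roots of unity. This ring satisfies the requirements of Lemma \ref{detect}.
It is free over $\bZ[1/d]$, so $K^*(Y)$ embeds in $\cO\otimes K^*(Y)$, and hence in
$K^*_G(\Pc)[s_\Ga^{-1}]$. Reduced classes vanish at every vertex, because $Y$ is
connected. Therefore $\widetilde K^*(Y)$ embeds in $\cT_K(\chi)[s_\Ga^{-1}]$.

This localisation is the colimit of copies of $\cT_K(\chi)$ under multiplication by
$s_\Ga$. Since $\widetilde K^*(Y)$ is finitely presented, the embedding factors
through one of those copies.
\end{proof}

\begin{rem}
Two finer points are not settled here. For nearly divisive $\chi$, the module
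$\MU^*_{T(\chi)}(\Pc)$ has been shown to be projective, but not to be free. For
other $\chi$, and primes $\fp$ containing $l(\chi)$, no closed formula for
$\cT_E(\chi)_\fp$ has been given. There the available description consists of
Proposition \ref{model} and the exact sequences \eqref{mv}, whose terms involving
spheres are computed by Proposition \ref{hoch}.
\end{rem}

\end{document}
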